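\documentclass[10pt,a4paper,oneside]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Interpolation on Flag and Schubert Varieties]{Interpolation at the Rational Points of Flag and Schubert Varieties over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G15, 14M15; Secondary 11T06, 13D40, 20G40, 51E20, 94B27}

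\begin{abstract}
We determine the least degree in which homogeneous polynomials take arbitrarily prescribed values at the rational points of a flag variety over a finite field $\Fq$. This degree is classical for projective spaces, and for full flag varieties it is known from modular representation theory. We give a formula for every partial flag variety $G/P$, split or not, for every ample line bundle over $\Fq$, and for every union of Schubert varieties. For the Grassmannian of $\ell$-dimensional subspaces of $\Fq^m$, the answer is $(m-1)(q-1)+1$, independently of $\ell$. As consequences, we obtain the order at which Grassmann and Schubert codes fill their ambient space, and a Jamison-type bound for covering all rational points but one by hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq \PP^N$ be a projective algebraic set defined over the field $\Fq$ with $q$ elements. Assume that $X$ has at least two $\Fq$-rational points, and choose a coordinate vector in $\Fq^{N+1}$ for each of them. This paper is about the following question.

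\medskip

{\bf Question:} What is the least $d$ such that every function $X(\Fq)\to\Fq$ is obtained by evaluating a homogeneous polynomial of degree $d$?

\medskip

The answer is called the \emph{regularity index} of $X(\Fq)$, and we denote it by $r(X)$. It is the degree at which the Hilbert function of $X(\Fq)$ becomes constant, and $r(X)+1$ is the Castelnuovo--Mumford regularity of the vanishing ideal of $X(\Fq)$. It is also the first order at which the Reed--Muller type code on $X$ is the whole space. If a group of projective transformations over $\Fq$ acts transitively on $X(\Fq)$, then the question can be put in geometric form.

\medskip

{\bf Question:} What is the least degree of a hypersurface that contains all the $\Fq$-rational points of $X$ except exactly one?

\medskip

For projective space one has $r(\PP^n)=n(q-1)+1$; see S{\o}rensen \cite{So} and Mercier and Rolland \cite{MeR}. The affine form of this fact lies behind the covering theorem of Jamison \cite{J} and of Brouwer and Schrijver \cite{BS}. Segre varieties were treated in \cite{GRT}. Blokhuis, Brouwer and Sz\H{o}nyi \cite{BBS} used polynomial functions of bounded degree to study coverings of all points but one in other geometries, including quadrics and Hermitian surfaces. For a full flag variety $G/B$, the question amounts to asking when the highest weight vector of a Weyl module generates a principal series module for $G(\Fq)$. In this form it was studied by Pillen \cite{P} and Yoshii \cite{Y}, and the case $P=B$ of Corollary~\ref{flag} below is essentially theirs.

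Less has been known for partial flag varieties, of which the Grassmannian $\Gr(\ell,m)$ in its Pl\"ucker embedding is the basic example. The codes of order one on Grassmannians and their Schubert varieties have a large literature (see \cite{GT,L}), and codes of higher order on Grassmannians were studied in \cite{CJR}. A largest linear subspace and the big cell give the elementary bounds
$$
\max\{\ell,m-\ell\}(q-1)+1\ \le\ r(\Gr(\ell,m))\ \le\ \ell(m-\ell)(q-1)+1.
$$
We are not aware of an earlier determination of the regularity index for general Grassmannians, or for their Schubert varieties.

We answer the question for every union $Y$ of Schubert varieties in every flag variety $G/P$, with no restriction on $q$ or on the type of $G$. If $G/P$ is embedded by the line bundle of weight $\mu$, then
\begin{equation}\label{formula}
r(Y)=1+\max_{\beta}\left\lfloor (q-1)\,\frac{\langle\rho,\beta^\vee\rangle}{\langle\mu,\beta^\vee\rangle}\right\rfloor .
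\end{equation}
Here $\rho$ is half the sum of the positive roots, and $\beta$ runs over the roots that label the boundary divisors of those Schubert cells of $Y$ which have a rational point. (The precise statement is Theorem~\ref{main}.) In particular, suppose that $P$ is maximal, that $G/P$ has Fano index $\iota$, and that it is embedded by the ample generator of its Picard group. Then $r(G/P)=(\iota-1)(q-1)+1$. Thus the number $n$ in the formula for $\PP^n$ generalizes to the index minus one, rather than to the dimension. For instance,
$$
r(\Gr(\ell,m))=(m-1)(q-1)+1\qquad\text{for } 1\le \ell<m .
$$

The lower bound in \eqref{formula} comes from a trace formula modulo $p$, of the kind developed by Dwork \cite{D}, Fulton \cite{F} and Anderson \cite{A}. We prove directly a version that suits the singular varieties occurring here. The upper bound starts from the function that underlies the Frobenius splitting of Mehta and Ramanathan \cite{MR}, and moves it by a finite $p$-group. A link between Frobenius splittings and point counts that are nonzero modulo $p$ appears in the work of Knutson \cite{K}.

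Section~\ref{prelim} fixes notation, recalls the geometry of Schubert varieties, and divides the problem into two cases. The trace formula is proved in Section~\ref{trace}. The two cases are treated in Sections~\ref{low} and~\ref{high}. Section~\ref{reg} contains the main theorem, its applications to coverings and codes, and two questions that remain open.

\section{Preliminaries}\label{prelim}

Let $p$ be the characteristic of $\Fq$ and let $k$ be an algebraic closure of $\Fq$. Divisors and irreducible components are always taken over $k$. For standard facts about groups over finite fields we refer to \cite[Ch.~1--2]{Ca} and \cite{Sp}.

\subsection{Schubert cells}\label{cells}
Let $G$ be a connected, semisimple, simply connected group over $\Fq$. Fix a maximal torus, a Borel subgroup and a proper parabolic subgroup $T\subseteq B\subseteq P$, all defined over $\Fq$. Let $B^-$ be the opposite Borel subgroup, and let $U$ and $U^-$ be the unipotent radicals of $B$ and $B^-$. We write $\Delta$ for the set of simple roots, $\Delta_P$ for the subset belonging to the Levi subgroup of $P$, and $s_\beta$ for the reflection in a root $\beta$. Let $W$ and $W_P$ be the Weyl groups of $G$ and of this Levi subgroup, with longest elements $w_0$ and $w_P$. Let $W^P$ be the set of shortest representatives of $W/W_P$.

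For $v\in W^P$, the \emph{Schubert cell} $C_v=BvP/P$ has dimension $\len(v)$, the length of $v$. Its closure is the \emph{Schubert variety} $X_v$. Put
$$
\Psi(v):=\{\beta \text{ a positive root} : vs_\beta\in W^P \text{ and } \len(vs_\beta)=\len(v)-1\}.
$$
The irreducible components of $X_v\setminus C_v$ are the divisors $D_\beta:=X_{vs_\beta}$ for $\beta\in\Psi(v)$.

Call an element of $W$ \emph{stable} if it is fixed by the Frobenius map. If $G$ is split, then all elements are stable. Since the Frobenius map permutes the cells, $C_v(\Fq)$ is empty unless $v$ is stable. A stable $v\in W^P$ has a representative in $G(\Fq)$, and $u\mapsto uvP$ is an isomorphism over $\Fq$ from the connected unipotent group $U_v:=U\cap vU^-v^{-1}$ onto $C_v$. Hence $C_v$ is isomorphic over $\Fq$ to an affine space, and the $p$-group $U_v(\Fq)$ acts simply transitively on $C_v(\Fq)$. By Lang's theorem, $G(\Fq)$ acts transitively on $(G/P)(\Fq)$.

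\subsection{Line bundles and differential forms}
By an \emph{ample weight} we mean a character $\lambda$ of $P$, defined over $\Fq$, such that $\langle\lambda,\alpha^\vee\rangle>0$ for all $\alpha\in\Delta\setminus\Delta_P$. It defines a very ample line bundle $L_\lambda=G\times^P k_{-\lambda}$ on $G/P$ over $\Fq$, and every ample line bundle over $\Fq$ arises in this way. Fix an ample weight $\lambda$. For $\beta\in\Psi(v)$, we abbreviate
$$
\lambda_\beta:=\langle\lambda,\beta^\vee\rangle\qquad\text{and}\qquad \rho_\beta:=\langle\rho,\beta^\vee\rangle .
$$
These are positive integers, and $\rho_\beta$ is the height of the coroot $\beta^\vee$. Note that $\rho$ is an ample weight when $P=B$.

The next result collects consequences of Frobenius splitting, due to Mehta, Ramanan and Ramanathan. Unions of Schubert varieties are given the reduced structure.

\begin{proposition}\label{split}
\begin{enumerate}
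\item[(i)] Schubert varieties are normal.
\item[(ii)] The map $\operatorname{Sym}^d H^0(G/P,L_\lambda)\to H^0(G/P,L_{d\lambda})$ is surjective for all $d\ge1$.
\item[(iii)] If $Y$ and $Y'$ are unions of Schubert varieties, then the scheme $Y\cap Y'$ is reduced, and $H^0(G/P,L_\lambda)\to H^0(Y,L_\lambda)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) and (ii), see \cite[Thms.~3.2.2 and 3.1.2]{BK}. For (iii), combine \cite[Thm.~2.2.5]{BK} with \cite[Prop.~1.2.1 and Thm.~1.2.8]{BK}.
\end{proof}

By normality, each $\beta\in\Psi(v)$ gives a valuation $\ord_\beta$, the order of vanishing along $D_\beta$. Let $\widetilde C_v$ and $\widetilde X_v$ denote the cell and the Schubert variety of $v$ in $G/B$. The projection $\widetilde X_v\to X_v$ maps $\widetilde C_v$ isomorphically onto $C_v$, and it maps $\widetilde X_{vs_\beta}$ onto $D_\beta$. The local ring of $\widetilde X_v$ along $\widetilde X_{vs_\beta}$ therefore dominates the local ring of $X_v$ along $D_\beta$. Both are discrete valuation rings of the same field, so they are equal. Thus $\ord_\beta$ can be computed on $\widetilde X_v$ as well.

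\begin{proposition}\label{divisors}
Let $v\in W^P$ be stable.
\begin{enumerate}
\item[(i)] There is a section $\sigma$ of $L_\lambda$ on $X_v$, defined over $\Fq$, whose divisor is $\sum_{\beta\in\Psi(v)}\lambda_\beta D_\beta$.
\item[(ii)] If $\eta$ is a nowhere vanishing regular differential form of top degree on $C_v$, then $\ord_\beta\eta=-\rho_\beta-1$ for all $\beta\in\Psi(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $k$, assertion (i) is the formula of Chevalley \cite{Ch}. The divisor is Galois invariant, so the line spanned by $\sigma$ is defined over $\Fq$.

For (ii), we may assume that $P=B$ by the preceding discussion. Ramanathan \cite[Thm.~4.2]{R} showed that the canonical sheaf of $X_v$ is $\OO(-\sum_\beta D_\beta)\otimes L_\rho^{-1}$. By (i), the divisor of $\eta$ is then linearly equivalent to $-\sum_\beta(\rho_\beta+1)D_\beta$. Both divisors are supported outside the affine space $C_v$, on which all units are constant. So they are equal.
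\end{proof}

\begin{lemma}\label{extend}
Let $v\in W^P$ be stable, and let $s$ be a section of $L_\lambda$ on $X_v$, defined over $\Fq$, that vanishes on $X_v\setminus C_v$. Then $s$ extends to a section on $G/P$, defined over $\Fq$, that vanishes on every cell $C_u$ with $u\ne v$ and $\len(u)\le\len(v)$.
\end{lemma}

\begin{proof}
Let $Y'$ be the union of the varieties $X_u$ for these $u$. It is defined over $\Fq$ and does not meet $C_v$. By Proposition~\ref{split}(iii), the scheme $X_v\cap Y'$ is reduced, so $s$ restricts to zero on it. Hence $s$ and the zero section on $Y'$ glue to a section on $X_v\cup Y'$. This extends to $G/P$ by the same proposition. The extensions are the solutions of a system of linear equations over $\Fq$, so one of them is defined over $\Fq$.
\end{proof}

Lemma~\ref{extend} allows us to work with one cell at a time. For a stable $v\in W^P$ there are two possibilities.
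\begin{description}
\item[Case 1] $\lambda_\beta\le (q-1)\rho_\beta$ for some $\beta\in\Psi(v)$.
\item[Case 2] $\lambda_\beta> (q-1)\rho_\beta$ for all $\beta\in\Psi(v)$.
\end{description}
We call these the cases of low degree and of high degree. Consider the sections of $L_\lambda$ that vanish at the rational points of $X_v\setminus C_v$. We shall show that their values on $C_v(\Fq)$ satisfy a linear relation in Case~1, and that these values are arbitrary in Case~2.

\section{A Trace Formula}\label{trace}

This section does not involve groups. Let $n\ge1$, let $A:=\Fq[x_1,\dots,x_n]$, and write $\one=(1,\dots,1)$. Define an $\Fq$-linear map $\psi:A\to A$ on monomials by
$$
\psi(x^{a})=\begin{cases} x^{b} & \text{if } a+\one=q(b+\one) \text{ for an exponent vector } b,\\ 0&\text{otherwise.}\end{cases}
$$
Then $\psi(g^qh)=g\,\psi(h)$ for all $g,h\in A$. For $f\in A$, put $\psi_f(h):=\psi(fh)$. We begin with a familiar form of Dwork's trace formula modulo $p$.

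\begin{lemma}\label{affine}
Let $f\in A$ have degree at most $e$, where $e\ge0$. Let $M\subseteq A$ be a finite-dimensional subspace that is preserved by $\psi_f$ and contains the space $A_{\le e}$ of polynomials of degree at most $e$. Then
$$
\tr(\psi_f\mid M)=(-1)^n\sum_{x\in\Fq^n}f(x).
$$
\end{lemma}

\begin{proof}
We have $\deg\psi_f(h)\le(e+\deg h)/q$. So $\psi_f$ preserves $A_{\le e}$ and lowers the degree of every polynomial outside it. Hence $\psi_f$ is nilpotent on $M/A_{\le e}$, and the trace may be computed on $A_{\le e}$. The coefficient of $x^b$ in $\psi_f(x^b)$ is the coefficient of $x^{(q-1)(b+\one)}$ in $f$. Thus the trace is the sum of the coefficients of those monomials of $f$ in which every exponent is a positive multiple of $q-1$. Each such monomial sums to $(-1)^n$ over $\Fq^n$, and every other monomial sums to $0$.
\end{proof}

In the next theorem, the section $s$ has to vanish only at the rational points of the boundary, and not on the whole boundary. This is needed to obtain the exact value in \eqref{formula}. The use of the cyclic invariance of the trace in the proof is in the spirit of Anderson \cite{A}.

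\begin{theorem}\label{relation}
Let $X$ be a geometrically integral normal projective variety over $\Fq$, let $L$ be a very ample line bundle on $X$, and let $\sigma\in H^0(X,L)$. Suppose that $C:=\{\sigma\ne0\}$ is isomorphic over $\Fq$ to $\Aff^n$, where $n\ge1$. Write the divisor of $\sigma$ as $\sum_i b_iD_i$, with distinct prime divisors $D_i$ and $b_i\ge1$, and put $a_i:=\lceil b_i/(q-1)\rceil$. Assume that no nonzero regular $n$-form $\theta$ on $C$ satisfies $\ord_{D_i}\theta\ge-a_i$ for all $i$. If $s\in H^0(X,L)$ vanishes at all the $\Fq$-rational points of $X\setminus C$, then
$$
\sum_{x\in C(\Fq)}\frac{s}{\sigma}(x)=0 .
$$
\end{theorem}

\begin{proof}
Identify $\Fq[C]$ with $A$ and let $\eta:=dx_1\wedge\dots\wedge dx_n$. For $j\ge0$, define
$$
M_j:=\{h\in A:\ \ord_{D_i}(h\eta)\ge-a_i-jb_i \text{ for all } i\}.
$$
These spaces are finite-dimensional, since $X$ is normal and projective. They increase with $j$, their union is $A$, and $M_0=0$ by assumption.

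Iterating the Cartier operator gives an additive endomorphism $\kappa$ of the sheaf of $n$-forms on the smooth locus of $X$ over $k$. It satisfies $\kappa(g^q\theta)=g\,\kappa(\theta)$, and $\kappa(h\eta)=\psi(h)\eta$ for $h\in A$; see \cite[\S1.3]{BK}. By normality, $X$ is smooth at the generic point of $D_i$. Let $t$ be a local equation of $D_i$ there. If $t^{qc}\theta$ is regular at this point, then so is $\kappa(t^{qc}\theta)=t^c\kappa(\theta)$. Since $b_i\le(q-1)a_i$, we have $a_i+(qj+1)b_i\le q(a_i+jb_i)$. It follows that
\begin{equation}\label{contract}
\psi(M_{qj+1})\subseteq M_j\qquad\text{for all } j\ge0.
\end{equation}

Embed $X$ in $\PP^N$ by a basis $\sigma_0=\sigma,\sigma_1,\dots,\sigma_N$ of $H^0(X,L)$. Let $S:=\Fq[y_0,\dots,y_N]$, let $S_e$ be its component of degree $e$, and let $I\subseteq S$ be the homogeneous ideal of $X$. For $F\in S_e$, put $\bar F:=F(\sigma_0/\sigma,\dots,\sigma_N/\sigma)\in A$. Then $\bar FM_j\subseteq M_{j+e}$, and $\bar F=0$ if $F\in I$. In view of \eqref{contract}, we can define a linear functional $\tau$ on
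$$
S':=\bigoplus_{j\ge0}S_{(q-1)j+1}
$$
by setting $\tau(F):=\tr(\psi_{\bar F}\mid M_j)$ for $F\in S_{(q-1)j+1}$. Since $I$ is homogeneous, $\tau$ vanishes on $I\cap S'$.

We claim that $\tau(F)$ depends only on the function that $F$ defines on $\Fq^{N+1}$. Let $H\in S_{(q-1)j}$, let $y$ be one of the variables, and consider the maps
$$
\psi_{\bar H}:M_{j+1}\to M_j\qquad\text{and}\qquad \bar y:M_j\to M_{j+1}.
$$
Their composites are $\psi_{\bar H\bar y}$ on $M_j$ and $\psi_{\bar H\bar y^q}$ on $M_{j+1}$. These have equal traces, and so $\tau(Hy^q)=\tau(Hy)$. By repeated use of this identity, any $F\in S'$ can be replaced by its reduction, in which all exponents are less than $q$, without changing $\tau(F)$. The reduction is determined by the function defined by $F$. This proves the claim.

Next, let $F\in S'$ vanish at all the $\Fq$-rational points of the affine cone over $X$. Choose homogeneous generators $H_1,\dots,H_c$ of $I$, and put
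$$
E:=1-\prod_{i=1}^c\bigl(1-H_i^{q-1}\bigr).
$$
Then $E\in I$, and its homogeneous components have degrees divisible by $q-1$. So $FE\in I\cap S'$. Also $E=1$ at every point of $\Fq^{N+1}$ outside the cone, so that $F$ and $FE$ define the same function. By the claim, $\tau(F)=\tau(FE)=0$.

Finally, let $\Lambda\in S_1$ correspond to $s$, and put $f:=s/\sigma=\bar\Lambda$. For $j\ge1$, the polynomial $\Lambda-\Lambda y_0^{(q-1)j}$ lies in $S'$. It vanishes at each rational point of the cone, because either $y_0\ne0$ or $\Lambda=0$ at such a point. Consequently,
$$
\tr(\psi_f\mid M_j)=\tau\bigl(\Lambda y_0^{(q-1)j}\bigr)=\tau(\Lambda)=\tr(\psi_f\mid M_0)=0 .
$$
For large $j$, Lemma~\ref{affine} applies to $M_j$ and gives the assertion.
\end{proof}

\section{The Case of Low Degree}\label{low}

The hypothesis of Theorem~\ref{relation} involves all the boundary divisors together. On a Schubert variety, the action of $U$ allows it to be verified along a single divisor.

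\begin{lemma}\label{nozero}
Let $v\in W^P$ and $\beta\in\Psi(v)$. Then $\ord_\beta h\le0$ for every nonzero $h\in k[C_v]$.
\end{lemma}

\begin{proof}
The group $U$ acts on $X_v$ and preserves $D_\beta$. Hence $\{h\in k[C_v]:\ord_\beta h>0\}$ is a submodule of the rational $U$-module $k[C_v]$. If it were nonzero, then it would contain a nonzero fixed vector, since $U$ is unipotent. But $U$ is transitive on $C_v$, so such a vector is a nonzero constant and has order $0$.
\end{proof}

\begin{lemma}\label{case1}
Assume that $v\in W^P$ is stable and that $\lambda_\beta\le(q-1)\rho_\beta$ for some $\beta\in\Psi(v)$. Let $\sigma$ be as in Proposition~\ref{divisors}. If a section $s$ of $L_\lambda$ on $X_v$, defined over $\Fq$, vanishes at all the rational points of $X_v\setminus C_v$, then
$$
\sum_{x\in C_v(\Fq)}\frac{s}{\sigma}(x)=0 .
$$
In particular, $s$ cannot be nonzero at exactly one point of $C_v(\Fq)$.
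\end{lemma}

\begin{proof}
A nonzero regular form of top degree on $C_v$ can be written as $h\eta$, where $0\ne h\in k[C_v]$ and $\eta$ vanishes nowhere on $C_v$. For the given root $\beta$, Lemma~\ref{nozero} and Proposition~\ref{divisors}(ii) show that
$$
\ord_\beta(h\eta)\le-\rho_\beta-1<-\left\lceil\frac{\lambda_\beta}{q-1}\right\rceil .
$$
So Theorem~\ref{relation} applies to $X_v$, $L_\lambda$ and $\sigma$.
\end{proof}

\section{The Case of High Degree}\label{high}

We now show that the relation in Lemma~\ref{case1} is the only obstruction. The reason is the following standard property of $p$-groups.

\begin{lemma}\label{pgroup}
Let a finite $p$-group $Q$ act simply transitively on a set $Z$, and let $\Gamma$ be a $Q$-invariant space of functions $Z\to\Fq$. If $\Gamma$ contains a function whose values have nonzero sum, then $\Gamma$ contains all functions.
\end{lemma}

\begin{proof}
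Identify the space of all functions with the group algebra $\Fq[Q]$. Then $\Gamma$ is a left ideal, and the sum of the values is the augmentation. The augmentation ideal is nilpotent, so every element outside it is a unit.
\end{proof}

The function to which we apply this is the indicator function of an open Richardson variety. For split groups, the next lemma is the known evaluation of the constant term of an $R$-polynomial of Kazhdan and Lusztig \cite{KL}. The proof below covers twisted groups too.

\begin{lemma}\label{count}
For a stable $v\in W$, let $N_v$ be the number of $\Fq$-rational points of $\widetilde C_v\cap(B^-B/B)$. Then $N_v\equiv\pm1\pmod q$.
\end{lemma}

\begin{proof}
The points of $(G/B)(\Fq)$ are the chambers of the building of $G(\Fq)$. Its Weyl group consists of the stable elements of $W$ and has longest element $w_0$. The chambers at Weyl distance $v$ from $B$ form the set $\widetilde C_v(\Fq)$. The chambers in $B^-B/B=w_0\widetilde C_{w_0}$ are those at distance $w_0$ from $w_0B$.

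Let $t$ be a Coxeter generator of this Weyl group. A panel $\Pi$ of type $t$ has $q_t+1$ chambers, where $q_t=q^{\len(t)}$. Given any chamber $c$, there is $u$ with $u<ut$ such that one chamber of $\Pi$ is at distance $u$ from $c$ and the other $q_t$ are at distance $ut$; see \cite[Ch.~5]{AB}. Taking $c=w_0B$, we see that $\Pi$ has either $0$ or $q_t$ chambers in $B^-B/B$.

If $v\ne1$, then write $v=ut$ with $u<v$. Taking $c=B$, we see that $\widetilde C_u(\Fq)\cup\widetilde C_v(\Fq)$ is a disjoint union of panels of type $t$. Hence $N_u+N_v\equiv0\pmod q$. Since $N_1=1$, the lemma follows by induction on the length.
\end{proof}

\begin{lemma}\label{case2}
Assume that $v\in W^P$ is stable and that $\lambda_\beta>(q-1)\rho_\beta$ for all $\beta\in\Psi(v)$. Then there is a section of $L_\lambda$ on $G/P$, defined over $\Fq$, that takes any prescribed $\Fq$-rational values on $C_v(\Fq)$ and vanishes on every cell $C_u$ with $u\ne v$ and $\len(u)\le\len(v)$.
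\end{lemma}

\begin{proof}
Consider the space
$$
\Gamma:=\{f\in\Fq[C_v]:\ \ord_\beta f\ge-(q-1)\rho_\beta\text{ for all }\beta\in\Psi(v)\}.
$$
It is invariant under $U_v(\Fq)$, because this group preserves each $D_\beta$.

We apply Proposition~\ref{divisors}(i) twice to the line bundle $L_\rho$ on $G/B$. For the element $v$, it gives a section $\tilde\sigma$ on $\widetilde X_v$ that has no zero on $\widetilde C_v$ and satisfies $\ord_\beta\tilde\sigma=\rho_\beta$ for $\beta\in\Psi(v)$. For the element $w_0$, it gives a section on $G/B$ that is nonzero exactly on $\widetilde C_{w_0}$. Translating the latter by a representative of $w_0$ in $G(\Fq)$, we get a section $\sigma^-$ that is nonzero exactly on $B^-B/B$. Both $\tilde\sigma$ and $\sigma^-$ are defined over $\Fq$. Identifying $\widetilde C_v$ with $C_v$, we obtain
$$
f_0:=\bigl(\sigma^-/\tilde\sigma\bigr)^{q-1}\in\Gamma .
$$
At a rational point of $\widetilde C_v$, the value of $f_0$ is $1$ if the point lies in $B^-B/B$, and $0$ otherwise. So these values sum to $N_v$, which is nonzero in $\Fq$ by Lemma~\ref{count}. By Lemma~\ref{pgroup}, every function $C_v(\Fq)\to\Fq$ is induced by some $f\in\Gamma$.

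Now let $\sigma$ be the section of $L_\lambda$ on $X_v$ given by Proposition~\ref{divisors}(i). For $f\in\Gamma$ and $\beta\in\Psi(v)$, we have
$$
\ord_\beta(f\sigma)\ge\lambda_\beta-(q-1)\rho_\beta\ge1 .
$$
Since $X_v$ is normal, $f\sigma$ is a regular section on $X_v$, and it vanishes on $X_v\setminus C_v$. Lemma~\ref{extend} provides the required extension to $G/P$.
\end{proof}

\section{The Regularity Index}\label{reg}

Let $Y\subseteq G/P$ be closed and defined over $\Fq$. We say that $L_\lambda$ \emph{interpolates} on $Y$ if the evaluation map
$$
H^0(G/P,L_\lambda)\longrightarrow\bigoplus_{x\in Y(\Fq)}L_\lambda|_x
$$
is surjective. It makes no difference whether the two spaces are taken over $\Fq$ or over $k$.

\begin{theorem}\label{main}
Let $Y\subseteq G/P$ be a union of Schubert varieties that is defined over $\Fq$. Let $\Psi(Y)$ be the union of the sets $\Psi(v)$ over all stable $v\in W^P$ with $C_v\subseteq Y$. For an ample weight $\lambda$, the line bundle $L_\lambda$ interpolates on $Y$ if and only if
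$$
\langle\lambda,\beta^\vee\rangle>(q-1)\langle\rho,\beta^\vee\rangle\qquad\text{for all }\beta\in\Psi(Y).
$$
Consequently, if $|Y(\Fq)|\ge2$ and $G/P$ is embedded by the complete linear system of $L_\mu$ for an ample weight $\mu$, then $r(Y)$ is given by \eqref{formula}, with $\beta$ running over $\Psi(Y)$.
\end{theorem}

\begin{proof}
Suppose that an inequality fails for some $\beta\in\Psi(v)$, where $v$ is stable and $C_v\subseteq Y$. Choose $x\in C_v(\Fq)$. Since $X_v\subseteq Y$, Lemma~\ref{case1} shows that no section over $\Fq$ is nonzero at $x$ and zero at all other points of $Y(\Fq)$. So $L_\lambda$ does not interpolate on $Y$.

Conversely, suppose that all the inequalities hold. The set $Y(\Fq)$ is the disjoint union of the sets $C_v(\Fq)$, where $v$ is stable and $C_v\subseteq Y$. List these cells in order of nondecreasing dimension. By Lemma~\ref{case2}, the values of a section at the rational points of any one cell can be changed arbitrarily without changing its values on the earlier cells. So any prescribed values can be attained, one cell after another.

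By Proposition~\ref{split}(ii), the forms of degree $d\ge1$ give exactly the sections of $L_{d\mu}$. Taking $\lambda=d\mu$ yields the last assertion.
\end{proof}

For the whole flag variety, only the big cell matters. For $\alpha\in\Delta\setminus\Delta_P$, put
$$
\iota_\alpha:=\langle\rho+w_P\rho,\alpha^\vee\rangle .
$$
The weight $\rho+w_P\rho$ is the sum of the roots of the unipotent radical of $P$. So the integers $\iota_\alpha$ are the coordinates of the anticanonical class of $G/P$.

\begin{corollary}\label{flag}
For an ample weight $\lambda$, the following are equivalent.
\begin{enumerate}
\item[(i)] $L_\lambda$ interpolates on $G/P$.
\item[(ii)] Some section of $L_\lambda$ is nonzero at exactly one point of $(G/P)(\Fq)$.
\item[(iii)] $\langle\lambda,\alpha^\vee\rangle\ge(\iota_\alpha-1)(q-1)+1$ for all $\alpha\in\Delta\setminus\Delta_P$.
\end{enumerate}
\end{corollary}

\begin{proof}
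Conditions (i) and (ii) are equivalent because $G(\Fq)$ is transitive on $(G/P)(\Fq)$. The big cell corresponds to the stable element $v=w_0w_P$. The involution $u\mapsto w_0uw_P$ of $W^P$ reverses the Bruhat order. Hence the elements covered by $v$ are $w_0s_\alpha w_P=vs_\beta$, where $\alpha\in\Delta\setminus\Delta_P$ and $\beta=w_P\alpha$. For such a root, $\lambda_\beta=\langle\lambda,\alpha^\vee\rangle$ and $\rho_\beta=\langle w_P\rho,\alpha^\vee\rangle=\iota_\alpha-1$. Thus (iii) says that $v$ falls under Case~2. Now (i) implies (iii) by Theorem~\ref{main}, and (iii) implies (ii) by Lemma~\ref{case2}.
\end{proof}

For example, consider flags of subspaces of dimensions $d_1<\dots<d_c$ in $\Fq^m$, and put $d_0=0$ and $d_{c+1}=m$. Forms of positive multidegree $(e_1,\dots,e_c)$ in the Pl\"ucker coordinates interpolate if and only if
$$
e_i\ge(d_{i+1}-d_{i-1}-1)(q-1)+1\qquad\text{for } i=1,\dots,c.
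$$
For the Grassmannian of isotropic $\ell$-spaces in a symplectic space of dimension $2n$, the regularity index is $(2n-\ell)(q-1)+1$. For the spinor variety of type $D_n$ it is $(2n-3)(q-1)+1$, and for the minuscule varieties of types $E_6$ and $E_7$ it is $11(q-1)+1$ and $17(q-1)+1$. Here each variety is taken in its minimal embedding.

The ratios in \eqref{formula} need not be integers, even for minimal embeddings. The quadric cone in $\PP^3$ is a Schubert variety in the three-dimensional quadric. Its boundary divisor has $\mu_\beta=2$ and $\rho_\beta=3$, and its regularity index is $\lfloor3(q-1)/2\rfloor+1$.

Next, let $1\le\ell<m$ and fix a complete flag $V_1\subset\dots\subset V_m$ over $\Fq$. For a sequence $a=(a_1,\dots,a_\ell)$ with $1\le a_1<\dots<a_\ell\le m$, let
$$
\Omega_a:=\{V\in\Gr(\ell,m):\ \dim(V\cap V_{a_i})\ge i\text{ for } i=1,\dots,\ell\}.
$$

\begin{corollary}\label{schubert}
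If $a\ne(1,\dots,\ell)$, then in the Pl\"ucker embedding,
$$
r(\Omega_a)=(q-1)\max\{\ell+a_i-2i:\ a_i>i\}+1 .
$$
In particular, $r(\Gr(\ell,m))=(m-1)(q-1)+1$.
\end{corollary}

\begin{proof}
The cells of $\Omega_a$ correspond to the increasing sequences $b$ with $b_i\le a_i$ for all $i$. The permutation attached to $b$ lists $b_1,\dots,b_\ell$ and then the remaining numbers in increasing order. Put $b_0=0$. The boundary divisors of the cell are obtained by replacing $b_i$ with $b_i-1$, where $b_i-b_{i-1}\ge2$. This interchanges the entries in positions $i$ and $\ell+b_i-i$. So the corresponding root has $\mu_\beta=1$ and $\rho_\beta=\ell+b_i-2i$.

For such $i$ we have $i<b_i\le a_i$, so $\rho_\beta$ does not exceed the stated maximum. On the other hand, if $a_i>i$, then $b=(1,\dots,i-1,a_i,\dots,a_\ell)$ gives a root with $\rho_\beta=\ell+a_i-2i$. The formula now follows from Theorem~\ref{main}. For the Grassmannian itself, $a_i=m-\ell+i$ and the maximum is attained at $i=1$.
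\end{proof}

The next consequence extends the bound of Jamison \cite{J} and of Brouwer and Schrijver \cite{BS} from projective spaces to all flag varieties.

\begin{corollary}\label{cover}
Let $G/P$ be embedded by $L_\mu$. If $t$ hyperplanes cover all points of $(G/P)(\Fq)$ except exactly one, then
$$
t\,\langle\mu,\alpha^\vee\rangle\ge(\iota_\alpha-1)(q-1)+1\qquad\text{for all }\alpha\in\Delta\setminus\Delta_P .
$$
In particular, if $1\le\ell<m$ and $t$ subspaces of codimension $\ell$ in $\Fq^m$ have exactly one common complement, then $t\ge(m-1)(q-1)+1$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{flag} to the product of the $t$ linear forms. For the second assertion, note that the $\ell$-spaces that are not complementary to a given subspace of codimension $\ell$ form a hyperplane section of $\Gr(\ell,m)$.
\end{proof}

Let $\mathcal C_d(\ell,m)$ be the code obtained by evaluating the forms of degree $d$ at the rational points of $\Gr(\ell,m)$. In this case the interpolating forms can be written down, which also gives the minimum distance at the orders just below the regularity index.

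\begin{proposition}\label{codes}
Let $1\le\ell<m$ and $r=(m-1)(q-1)+1$. For $0\le e\le q-1$, the minimum distance of $\mathcal C_{r-e}(\ell,m)$ is $e+1$. Moreover, $\mathcal C_{r-1}(\ell,m)$ has codimension $1$ in its ambient space.
\end{proposition}

\begin{proof}
Suppose that a form of degree $r-e$ is nonzero at exactly $w\ge1$ rational points. Multiplying by $w-1$ suitable linear forms, we get a form that is nonzero at exactly one. By Corollary~\ref{flag}, $r-e+w-1\ge r$. Thus $w\ge e+1$.

To attain this bound, identify the big cell $\{\sigma\ne0\}$, where $\sigma$ is a Pl\"ucker coordinate, with the space of $\ell\times(m-\ell)$ matrices $(x_{ij})$. Up to sign, the quotients of the Pl\"ucker coordinates by $\sigma$ are the minors of all sizes, including the empty minor $1$. For $1\le t\le m-1$, let $E_t$ be the diagonal consisting of the positions $(i,j)$ with $j-i=m-\ell-t$. For $J\subseteq E_t$, let $p_J$ be the minor on the rows and columns that occur in $J$. Put
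$$
f_t:=\sum_{J\subseteq E_t}(-1)^{|J|}\,p_J^{\,q-1}.
$$
If a matrix vanishes on $E_1,\dots,E_{t-1}$, then the submatrices defining these minors are triangular. At such a matrix, $f_t=\prod_{(i,j)\in E_t}(1-x_{ij}^{q-1})$. By induction, $f_1\cdots f_t$ is the indicator function of the matrices over $\Fq$ that vanish on $E_1,\dots,E_t$.

The last diagonal is $E_{m-1}=\{(\ell,1)\}$. Choose $Z\subseteq\Fq$ with $|Z|=q-1-e$. Then
$$
\sigma^{r-e}\,f_1\cdots f_{m-2}\prod_{z\in Z}(x_{\ell1}-z)
$$
is a form of degree $r-e$ that is divisible by $\sigma$. It is nonzero at exactly $e+1$ rational points, and these lie on a line contained in the Grassmannian.

Taking $e=1$ and using the action of $\mathrm{GL}_m(\Fq)$, we see that any two collinear rational points support a word of weight $2$ in $\mathcal C_{r-1}(\ell,m)$. The collinearity graph is connected, so this code has codimension at most $1$. It is a proper subspace by Corollary~\ref{schubert}.
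\end{proof}

Two related questions are not settled here. First, the bound in Corollary~\ref{cover} is exact for the degree of a hypersurface, but we do not know for which $G/P$ it is attained by a union of hyperplanes. Second, the proof of Proposition~\ref{codes} shows that the minimum distance of $\mathcal C_{t(q-1)+1}(\ell,m)$ is at most $q^{|E_{t+1}|+\dots+|E_{m-1}|}$ for $0\le t\le m-1$. This bound is not always exact: for $\Gr(2,4)$ and $t=1$, the matrices of determinant $1$ support a word of weight $q^3-q$. We do not know whether it always gives the correct order of magnitude as $q\to\infty$.

\begin{remark}
The dual of $H^0(G/P,L_\lambda)$ is the Weyl module of highest weight $\lambda$. Evaluation at $gP$ is the pairing with $gv^+$, where $v^+$ is a highest weight vector. So the conditions of Corollary~\ref{flag} hold if and only if the vectors $gv^+$, for $g\in G(\Fq)/P(\Fq)$, are linearly independent. Equivalently, the $G(\Fq)$-module generated by $v^+$ is the full module induced from the character $\lambda$ of $P(\Fq)$. This extends the theorem of Pillen \cite{P} on principal series modules to weights that lie on walls of the dominant chamber.
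\end{remark}

\end{document}
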